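\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title{The minimum number of edge-disjoint $K_r$\\ in $K_{r+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zeng [arXiv:2611.26669] showed that, for fixed $r\ge3$ and large $n$, a $K_{r+1}$-free graph with $n$ vertices and $t_{r-1}(n)+k$ edges has $k$ edge-disjoint copies of $K_r$. This bound is attained only when $k\le\lceil n/(r-1)\rceil^2/4$. We determine the exact minimum for every $k$, together with all extremal graphs. Our result holds as soon as $n\ge Cr^{16}$, where $C$ is an absolute constant, and the theorem of Liu and Zeng holds as soon as $n\ge Cr^{10}$. This solves the first of their two open problems and gives a polynomial bound for the second.
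\end{abstract}

\section{Introduction}

For a finite simple graph $G$, we write $\nu_r(G)$ for the largest size of a family of edge-disjoint copies of $K_r$ in $G$. The Tur\'an graph with $n$ vertices and $j$ parts is $T_j(n)$, and $t_j(n)$ is its number of edges. The join of $F$ and $H$ is $F\vee H$.

How large must $\nu_r(G)$ be if $G$ has $n$ vertices and $t_{r-1}(n)+k$ edges? For triangles the question goes back to Erd\H os~\cite{Erdos}. Gy\H ori~\cite{Gyori} showed that the answer is $(1-o(1))k$ when $k=o(n^2)$, and Bai, He, Ma and Yan~\cite{BHMY} showed that this fails when $k$ has order $n^2$. Balogh and Wigal~\cite{BW} proved the bound $(2/r-o(1))k$ for all $k$.

More is true when $K_{r+1}$ is forbidden. Gy\H ori and Keszegh~\cite{GK} proved that $\nu_3(G)\ge k$ for all $K_4$-free graphs, and Liu and Zeng extended this to larger cliques. Let $\cE_r(n)$ consist of the graphs formed by placing a triangle-free graph in one part of $T_{r-1}(n)$.

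\begin{thm}[Liu and Zeng~\cite{LZ}]\label{thm:LZ}
Let $r\ge3$, and let $n$ be large in terms of $r$. If $G$ is a $K_{r+1}$-free graph with $n$ vertices and $t_{r-1}(n)+k$ edges, then $\nu_r(G)\ge k$, with equality exactly when $G\in\cE_r(n)$.
\end{thm}

Equality requires $k\le\lceil n/(r-1)\rceil^2/4$, whereas $k$ can be as large as $t_r(n)-t_{r-1}(n)$. Liu and Zeng asked for the minimum of $\nu_r(G)$ and the extremal graphs in the remaining range. They also asked how large $n$ must be in terms of $r$. They gave a quadratic lower bound, but their proof gives no useful upper bound.

He and Ma~\cite{HM} have since found the best linear bound for fractional packings under any forbidden clique. They report \cite[Section~4]{HM} that an unpublished manuscript of He~\cite{He} determines the limiting density function for $K_{r+1}$-free graphs, and a finite integer form for $r=3$. We have not seen that manuscript, and we claim no novelty for the asymptotic form of our result or for its case $r=3$.

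We solve the first problem exactly for every $r$. For integers $0\le s\le n$, put
\[
h(s)=s(n-s)+t_{r-2}(n-s),\qquad g(s)=h(s)+\lfloor s^2/4\rfloor .
\]
Let $s_0=\lceil n/(r-1)\rceil$, so that $h(s_0)=t_{r-1}(n)$. Put $\cE_r(n,s_0)=\cE_r(n)$. For $s>s_0$, let $\cE_r(n,s)$ consist of the graphs $F\vee T_{r-2}(n-s)$ in which $F$ is triangle-free and has $s$ vertices.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r\ge3$, $n\ge Cr^{16}$ and $0\le k\le t_r(n)-t_{r-1}(n)$. Let $s$ be the least integer with $s\ge s_0$ and $g(s)\ge t_{r-1}(n)+k$. Then every $K_{r+1}$-free graph $G$ with $n$ vertices and $t_{r-1}(n)+k$ edges satisfies
\[
\nu_r(G)\ge k+t_{r-1}(n)-h(s),
\]
with equality exactly when $G\in\cE_r(n,s)$.
\end{thm}

\begin{thm}\label{thm:threshold}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:LZ} holds for all $r\ge3$ and $n\ge Cr^{10}$.
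\end{thm}

\noindent\textbf{Remark 1.}
Every number of edges from $h(s)$ to $g(s)$ occurs in $\cE_r(n,s)$, so Theorem~\ref{thm:main} is sharp for every $k$. At the largest $k$ the minimum is $(2-2/r+o(1))k$. For $r=3$, these constructions already appear in the closing remarks of~\cite{GK}.

\medskip
\noindent\textbf{Remark 2.}
The exponent $16$ comes from a bound on mutually orthogonal Latin squares. Proposition~\ref{pro:mols} shows that this dependence cannot be avoided.

\medskip
Like Liu and Zeng, we first find an approximate structure and then compare internal edges with missing edges. We reuse their estimate for graphs very close to $T_{r-1}(n)$. Their other estimates rest on rounding and list colouring theorems for fixed $r$. We replace these by constructions over finite fields, whose cost is polynomial in $r$.

\section{Notation and preliminary results}

The graph $G$ has $n$ vertices, and $q=n/(r-1)$. We always assume that $q$ is large and $q\ge r$. \emph{No constant depends on $r$}; this includes the constants in $O(\cdot)$. We write $\alpha\ll\beta$ if $\alpha>0$ is small enough in terms of $\beta$. The number of neighbours of $v$ in a set $X$ is $d(v,X)$.

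We use the notation of~\cite{LZ} for a \emph{$j$-partition} $(V_1,\dots,V_j)$ of $V(G)$, but allow empty parts. An edge inside a part is \emph{internal}, and a nonadjacent pair meeting two parts is \emph{missing}. Their numbers are $I$ and $M$. Let $\mu(v)$ count the missing pairs containing $v$, and put $D=t_j(n)-\sum_{i<i'}|V_i||V_{i'}|$. Since $0\le\frac{j-1}{2j}n^2-t_j(n)\le j/8$, we have
\begin{equation}\label{eq:partition}
e(G)=t_j(n)+I-M-D,\qquad \sum_v\mu(v)=2M,\qquad \sum_i\Bigl(|V_i|-\frac nj\Bigr)^2\le2D+\frac j4 .
\end{equation}
The partition is \emph{optimal} if it minimizes $I$, or equivalently $M+D$. In that case
\begin{equation}\label{eq:optimal}
d(v,V_i)\le d(v,V_{i'})\qquad\text{for all } v\in V_i \text{ and all } i'.
\end{equation}

Let $b(s)=\lfloor(n-s)/(r-2)\rfloor$, the size of a smallest part of $T_{r-2}(n-s)$. Moving one vertex into that part gives
\begin{equation}\label{eq:differences}
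h(s-1)-h(s)=s-1-b(s),\qquad g(s)-g(s-1)=b(s)+1-\lceil s/2\rceil .
\end{equation}
We have $b(s)<q$ for $s>q$, so $h$ is strictly decreasing on $[s_0,n]$. Let $s_1\le2n/r$ be the total size of the two smallest parts of $T_r(n)$. The function $g$ is concave by \eqref{eq:differences}, and its maximum is $g(s_1)=t_r(n)$. Hence $g$ is nondecreasing on $[0,s_1]$.

Call $(G,s)$ a \emph{critical pair} if $G$ is $K_{r+1}$-free, $s_0\le s\le s_1$,
\[
e(G)-\nu_r(G)\ge h(s),\qquad\text{and either } s=s_0 \text{ or } e(G)>g(s-1).
\]
A critical pair is \emph{standard} if $e(G)-\nu_r(G)=h(s)$ and $G\in\cE_r(n,s)$. We shall prove that every critical pair is standard. A critical pair has $e(G)\ge t_{r-1}(n)$ and the following properties.
\begin{itemize}
\item[(P1)] If $e(G)\le t_{r-1}(n)+q^2/5$, then $s=s_0$.
\item[(P2)] If $s>s_0$ and $e(G)\le g(x)$, then $x\ge s$.
\item[(P3)] If some $(r-1)$-partition has $M=D=0$, then $G\in\cE_r(n)$.
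\end{itemize}
The first two follow from the monotonicity of $g$. For the third, a triangle in one part, or edges in two different parts, would extend to a $K_{r+1}$.

A \emph{blow-up} of a graph $R$ replaces each vertex $u$ by an independent set $U_u$, called a \emph{class}, and each edge by a complete bipartite graph. A \emph{transversal design} $\mathrm{TD}(r,m)$ is a decomposition of $T_r(rm)$ into $m^2$ copies of $K_r$. It is equivalent to $r-2$ mutually orthogonal Latin squares of order $m$. For a prime $m\ge r$, the vectors $(x+iy)_{1\le i\le r}$ with $x,y\in\FF_m$ give such a design.

The following known results will be used. The second is a standard consequence of the regularity and embedding lemmas.

\begin{thm}[F\"uredi~\cite{Furedi}]\label{thm:furedi}
A $K_{j+1}$-free graph $G$ has a $j$-partition with $I\le t_j(n)-e(G)$.
\end{thm}

\begin{thm}[Szemer\'edi; see~\cite{KS}]\label{thm:regularity}
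For all $c$ and $\zeta>0$ there is $T$ such that every $K_{c+1}$-free graph on $N$ vertices becomes, after at most $\zeta N^2$ edges are deleted, a spanning subgraph of a blow-up of a $K_{c+1}$-free graph with at most $T$ vertices.
\end{thm}

\begin{thm}[Frankl--R\"odl--Pippenger, in the form of Kahn~\cite{Kahn}]\label{thm:nibble}
For all $j$ and $\zeta>0$ there is $\alpha>0$ with the following property. Suppose that a hypergraph with edges of size at most $j$ has a fractional matching of total weight $w$, in which the edges through any two distinct vertices have total weight at most $\alpha$. Then it has a matching of size at least $(1-\zeta)w$.
\end{thm}

\begin{thm}[Baker, Harman and Pintz~\cite{BHP}; Beth~\cite{Beth}]\label{thm:numbers}
For every sufficiently large integer $m$, the interval $[m-m^{0.525},m]$ contains a prime, and there are at least $m^{1/15}$ mutually orthogonal Latin squares of order $m$.
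\end{thm}

The next result is the first lemma of \cite[Section~4]{LZ}. It is stated there for large $n$; the explicit bound on $n$ is the one assumed in the first line of its proof.

\begin{lem}[Liu and Zeng~\cite{LZ}]\label{lem:LZ}
Let $n\ge1000r^3$ and let $G$ be $K_{r+1}$-free. Suppose that an optimal $(r-1)$-partition has all parts of size at least $q/2$ and satisfies $I,M\le n^2/(10^6r^6)$. Then $\nu_r(G)\ge I-M/2$.
\end{lem}

Finally, Haxell~\cite{Haxell} proved that a graph of maximum degree $\Delta$, partitioned into nonempty sets of size at least $2\Delta$, has an independent transversal. We use this as follows.

\begin{lem}\label{lem:transversal}
Let $S_1,\dots,S_j$ be disjoint vertex sets of size at least $u>0$. Suppose that each $S_i$ meets at most $u^2/8$ of the nonadjacent pairs between these sets. Then some clique has one vertex in each $S_i$.
\end{lem}

\begin{proof}
At most $u/2$ vertices of $S_i$ have more than $u/4$ nonneighbours in the other sets. Discard them and apply Haxell's theorem to the graph of nonadjacent pairs between the sets.
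\end{proof}

\section{Rounding, stability and extension lemmas}

We first show that, however large $r$ is, all but boundedly many parts of $G$ may be treated as independent sets.

\begin{lem}\label{lem:core}
Let $1/T\ll\xi\ll1$, and let $G$ be $K_{r+1}$-free with $e(G)\ge t_{r-1}(n)$. There are an integer $c\ne r-1$ with $2\le c\le\min\{r,T\}$ and a partition $(W_0,W_1,\dots,W_{r-c})$ of $V(G)$ such that
\begin{itemize}
\item[(i)] $|W_0|\le Tq$, and $\bigl||W_i|-q\bigr|\le\xi q$ for $i\ge1$;
\item[(ii)] after at most $\xi q^2$ edges are deleted, $W_0$ spans no $K_{c+1}$ and $W_1,\dots,W_{r-c}$ are independent.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to prove this with $O(\xi)$ in place of $\xi$. Put $J=\lceil7/\xi\rceil$ and choose
\[
1/T\ll1/r_0\ll\alpha_J\ll\dots\ll\alpha_1\ll\alpha_0=\xi^2 .
\]
If $r\le r_0$, take $c=r$ and $W_0=V(G)$. Assume that $r>r_0$.

Since $t_r(n)-e(G)\le q^2$, Theorem~\ref{thm:furedi} and \eqref{eq:partition} give an $r$-partition $(V_1,\dots,V_r)$ with $I\le q^2$ and $M+D\le2q^2$. The function $\mu$ refers to this partition throughout the proof. Define $m_i$ by
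\[
m_iq^2=\sum_{v\in V_i}\bigl(\mu(v)+d(v,V_i)\bigr)+\bigl(|V_i|-n/r\bigr)^2 .
\]
Then $\sum_im_i\le7$ by \eqref{eq:partition}. Choose $j<J$ such that the numbers $m_i$ in $[\alpha_{j+1},\alpha_j)$ have sum at most $\xi$, and write $\alpha=\alpha_j$ and $\beta=\alpha_{j+1}$.

Call $V_i$ \emph{heavy} if $m_i\ge\alpha$ or $i\le2$. Any other part is \emph{light} if $m_i<\beta$, and \emph{medium} otherwise. Let there be $c$ heavy parts and $l$ light parts. Then $2\le c\le2+7/\alpha\le r-2$. Heavy parts have size at most $4q$, and the other parts have size $(1+O(\xi))q$.

\emph{Medium parts.} Pick a uniformly random vertex in each medium part. The expected number of nonadjacent pairs among them is at most $4\xi$. Let $Z$ consist of the vertices in heavy or light parts that are nonadjacent to some picked vertex. Then $\mathbb E|Z|\le2\xi q$. So we can fix a choice for which the picked vertices form a clique and $|Z|\le4\xi q$.

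Move $Z$ into one medium part (if there is none, then $Z=\varnothing$), and delete the $O(\xi)q^2$ edges inside medium parts. Let $G'$ be the subgraph of $G$ induced by what remains of the heavy and light parts. It is completely joined to the picked clique, so it is $K_{c+l+1}$-free.

\emph{Light parts.} Put
\[
\delta=\frac{\xi}{c+1},\qquad A=4c+\frac7\delta,\qquad \gamma=\frac\xi A,\qquad \theta=\frac{\gamma}{c+1}.
\]
Note that $\theta\le\delta$ and $\beta\ll\theta$. For each light part, obtain $V_i'$ from $V_i\setminus Z$ by removing the vertices with $\mu(v)+d(v,V_i)\ge\delta q$. At most $m_iq/\delta$ vertices are removed, so $|V_i'|=(1+O(\xi))q$. The set $V_0'=V(G')\setminus\bigcup_iV_i'$ has size at most $Aq$. Since $\beta\le\gamma^2/8$, Lemma~\ref{lem:transversal} gives the following.
\begin{itemize}
\item[($*$)] If a clique of $G'$ has at least $\gamma q$ common neighbours in each of $l'$ sets $V_i'$, $i\ge1$, then it extends in $G'$ by $l'$ vertices.
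\end{itemize}

Take a largest clique $Q$ whose vertex set is a union of edges lying inside distinct sets $V_i'$, $i\ge1$. A clique formed by $c+1$ such edges would extend by $l-c-1$ vertices, by ($*$), which is impossible. So $Q$ uses at most $c$ of the sets. By maximality, every edge inside an unused set contains one of the at most $2c\delta q$ vertices of those sets that miss a vertex of $Q$. Hence the sets $V_i'$, $i\ge1$, span at most $c\beta q^2+2c\delta^2q^2=O(\xi)q^2$ edges in total. Delete these edges.

For each light part, let $X_i$ consist of the vertices of $V_0'$ with at least $\theta q$ nonneighbours in $V_i'$. Counting separately those outside and inside $V_i$ gives $|X_i|\le2m_iq/\theta$. Delete all edges inside the sets $X_i$. There are at most $\sum_i|X_i|^2\le28\beta q^2/\theta^2\le\xi q^2$ of them.

If $v\in V_0'$ has fewer than $2\gamma q$ neighbours in some $V_i'$, then $v\in X_i$. Move $v$ to one such part, and delete its edges to $V_i'$. This deletes at most $2\gamma Aq^2=2\xi q^2$ edges. The light parts are now independent and have size $(1+O(\xi))q$.

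Let $W_0$ be the rest of $V_0'$. A surviving $K_{c+1}$ in $W_0$ has at most one vertex in each $X_i$. It therefore has at least $2\gamma q-c\theta q\ge\gamma q$ common neighbours in each $V_i'$. By ($*$) it extends to a $K_{c+l+1}$ in $G'$, a contradiction.
\end{proof}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. The next lemma extends a bounded linear hypergraph through many new parts at once. Separating blocks by cosets of hyperplanes is a device of Wilson~\cite{Wilson}.

\begin{lem}\label{lem:lifting}
For every prime $\ell$ there is $C_\ell$ with the following property. Let $\cH$ be a linear hypergraph with at most $\ell(\ell-1)/4$ vertices, at most $\ell^2$ edges and maximum degree at most $\ell$. Let $j\ge1$, and let $m\ge C_\ell j$ be a power of $\ell$. Take disjoint sets $Y_a$, $a\in V(\cH)$, of size $m$ and $Z_1,\dots,Z_j$ of size $\ell m$. Then for each edge $e$ we can choose $m^2$ transversals of the sets $Y_a$ $(a\in e),Z_1,\dots,Z_j$, so that any two of all the chosen transversals share at most one element.
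\end{lem}

\begin{proof}
All linear maps are over $\FF_\ell$. Identify each $Y_a$ with $\FF_m$ and each $Z_i$ with $\FF_{\ell m}$, and put $S=\FF_m^2$. Choose distinct $c_a\in\FF_m$ for the vertices and distinct $t_e\in\FF_\ell^2$ for the edges. Define $\psi_a:S\to\FF_m$ by $\psi_a(x,y)=x+c_ay$.

Choose, uniformly and independently, a linear isomorphism $\Theta:S\times\FF_\ell^2\to\FF_{\ell m}^2$ and elements $\gamma_{e,a}\in\FF_m$ for $a\in e$. For $\theta\in\FF_{\ell m}$, let $\pi_\theta$ be $\Theta$ followed by $(x,y)\mapsto x+\theta y$. Call $\theta$ \emph{good} if, for every vertex $a$, the map
\begin{equation}\label{eq:good}
(e,v)\longmapsto\bigl(\psi_a(v)+\gamma_{e,a},\ \pi_\theta(v,t_e)\bigr)\qquad(e\ni a,\ v\in S)
\end{equation}
is injective.

Fix $\theta$, and put $L_a(v)=(\psi_a(v),\pi_\theta(v,0))$. A given nonzero vector lies in $\ker\pi_\theta$ with probability $1/(\ell m+1)$, and $\ker\psi_a$ has $(m-1)/(\ell-1)$ one-dimensional subspaces. So $L_a$ fails to be injective with probability less than $1/(\ell(\ell-1))$. Next, for a nonzero functional $\chi$ on $\FF_{\ell m}$, the composite $\chi\pi_\theta$ is a uniformly random nonzero functional. It vanishes on $S\times\{0\}$ with probability at most $m^{-2}$. Thus $\pi_\theta(S\times\{0\})\ne\FF_{\ell m}$ with probability at most $\ell/m\le1/4$.

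Hence, with probability at least $1/2$, all the maps $L_a$ are injective and $\pi_\theta(S\times\{0\})=\FF_{\ell m}$. Fix such a $\Theta$. Then $L_a(S)$ has index $\ell$ in $\FF_m\times\FF_{\ell m}$. It projects onto the second factor, so it does not contain $\FF_m\times\{0\}$. For a given $e\ni a$, the values in \eqref{eq:good} fill the coset
\[
\bigl(\gamma_{e,a},\pi_\theta(0,t_e)\bigr)+L_a(S).
\]
These cosets are therefore uniform and independent. As all degrees are at most $\ell$, the cosets are distinct at every vertex with probability at least $\ell^{-\ell^3}$.

It follows that some outcome has at least $\frac12\ell^{-\ell^3}\ell m\ge j$ good elements. Take distinct good $\theta_1,\dots,\theta_j$. For each edge $e$ and each $v\in S$, choose the transversal with $\psi_a(v)+\gamma_{e,a}$ in $Y_a$ and $\pi_{\theta_i}(v,t_e)$ in $Z_i$. Any two of its elements determine $(e,v)$. Indeed, two elements in sets $Z_i$ determine $\Theta(v,t_e)$. Two elements in sets $Y_a$ determine $e$, since $\cH$ is linear, and then $v$. The mixed case is the definition of good.
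\end{proof}

Let $\Gamma$ be a blow-up of $R$. The \emph{type} of a clique of $\Gamma$ is the corresponding clique of $R$. A nonnegative function $f$ on the $j$-cliques of $R$ is \emph{feasible} if $\sum_{Q\ni u,v}f(Q)\le|U_u||U_v|$ for every edge $uv$ of $R$. We say that $f$ can be \emph{rounded with error $E$} if $\Gamma$ has an edge-disjoint family of $j$-cliques with $f'(Q)\le f(Q)$ members of each type $Q$, where $\sum_Q(f(Q)-f'(Q))\le E$.

\begin{lem}\label{lem:rounding}
Let $1/C\ll\eta$ and $n\ge Cr^3$. Let $G$ be $K_{r+1}$-free with $e(G)\ge t_{r-1}(n)$. Then there is a blow-up $\Gamma$ of a $K_{r+1}$-free graph $R$, with $V(\Gamma)=V(G)$ and $|E(G)\setminus E(\Gamma)|\le\eta q^2$, in which every feasible function on the $r$-cliques of $R$ can be rounded with error $\eta q^2$.
\end{lem}

\begin{proof}
We begin with blow-ups of a fixed graph.

\begin{claim}\label{clm:fixed}
Fix a graph $R'$, an integer $j\ge2$ and $\zeta>0$, and let $N$ be large. In a blow-up of $R'$ with at most $N$ vertices, every feasible function $f$ on the $j$-cliques can be rounded with error $\zeta N^2$.
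\end{claim}

\begin{proof}
Put $\zeta'=\zeta2^{-|V(R')|-2}$. At a cost of $\zeta N^2/2$, we may assume that each $f(Q)$ is an integer and is either zero or at least $\zeta'N^2$. Every class in use then has at least $\zeta'N$ vertices.

Form a hypergraph whose vertices are the edges of the blow-up, together with $f(Q)$ tokens for each $Q$. A hyperedge consists of the edges of a clique of type $Q$ and one token of $Q$. Give it weight $1/\prod_{u\in Q}|U_u|$. This is a fractional matching of total weight $\sum_Qf(Q)\le N^2$, and the weight through any two vertices is at most $1/(\zeta'N)$. Now apply Theorem~\ref{thm:nibble} with $\zeta/2$.
\end{proof}

We may assume that $\eta$ is small. Apply Lemma~\ref{lem:core} with $\xi=\eta/20$. Then apply Theorem~\ref{thm:regularity} to the graph left on $W_0$, deleting at most $\xi q^2$ more edges. We obtain a blow-up of a $K_{c+1}$-free graph $R_0$, and we may enlarge $T=T(\xi)$ so that $|V(R_0)|\le T$. Let $\Gamma$ be the join of this blow-up and the independent sets $W_1,\dots,W_{r-c}$. Thus $R=R_0\vee K_{r-c}$, and the $r$-cliques of $R$ correspond to the $c$-cliques of $R_0$.

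If $c=r$, Claim~\ref{clm:fixed} completes the proof. Let $r-c\ge2$ and let $f$ be feasible. Then $\sum f\le|W_1||W_2|\le2q^2$. At a cost of $\xi q^2$, replace by zero each value below $\xi2^{-T}q^2$. Every class in use now has at least $\xi2^{-T}q/T$ vertices.

Choose a prime $\ell$ that is large in terms of $T$ and $\xi$. Consider the blow-up of $R_0\vee K_2$ with classes of size $\lfloor\ell|U_u|/q\rfloor$ for $u\in V(R_0)$ and two further classes of size $\ell$. In it, the function $\tilde f=(1-\xi)^2(\ell/q)^2f$ on $(c+2)$-cliques is feasible. By Claim~\ref{clm:fixed}, we can round $\tilde f$ with error $\xi\ell^2$. Let $\tilde f'$ count the resulting cliques by type. Remove from each clique its vertices in the two further classes. We get a linear hypergraph with at most $T\ell$ vertices, at most $\ell^2$ edges and maximum degree at most $\ell$.

Let $m$ be a power of $\ell$ in $[C_\ell r,\ell C_\ell r]$. Since $q\ge Cr^2$, there is a prime $p\ge r$ with $(1-2\xi)q\le\ell mp\le(1-\xi)q$. Apply Lemma~\ref{lem:lifting} with $j=r-c$. Then replace each element by $p$ vertices and each transversal by a $\mathrm{TD}(r,p)$. The resulting edge-disjoint cliques fit into $\Gamma$, because $\lfloor\ell|U_u|/q\rfloor mp\le|U_u|$ and $\ell mp\le|W_i|$. Their numbers $f'=(mp)^2\tilde f'$ satisfy $f'\le f$ and
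\[
\sum f'\ge(1-2\xi)^2\Bigl((1-\xi)^2\sum f-\xi q^2\Bigr)\ge\sum f-13\xi q^2 .\qedhere
\]
\end{proof}

We now prove stability, uniformly in $r$. The argument is a weighted version of F\"uredi's proof of Theorem~\ref{thm:furedi}. Symmetrization has been applied to fractional clique packings in~\cite{BW,HM,LZ}.

\begin{lem}\label{lem:stability}
Let $1/C\ll\eps'\ll\delta\ll\eps\ll1$ and $n\ge Cr^3$. Let $(G,s)$ be critical.
\begin{itemize}
\item[(i)] If $s\le(1+\delta)q$, then $G$ has an $(r-1)$-partition with $M+D\le\eps q^2$.
\item[(ii)] If $s>(1+\delta)q$, then $G$ has an $r$-partition with $I+M\le\eps'q^2$ whose part sizes lie between $(1/2+\delta/4)q$ and $2q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $1/C\ll\eta\ll\eps'$. Put $\kappa=(r-1)/(r-2)$ and $\lambda=1-2\kappa(s-q)/s$. Since $q\le s\le2n/r$, we have $0\le\lambda\le1$. For real $x$, define
\begin{gather*}
\bar h(x)=x(n-x)+\frac{r-3}{2(r-2)}(n-x)^2=\frac{r-2}{2(r-1)}n^2-\frac\kappa2(x-q)^2,\\
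\varphi(x)=\bar h(x)+(1-\lambda)x^2/4 .
\end{gather*}
Then $\varphi'(s)=0$ and $\varphi''\le-1/2$, so $\varphi(x)\le\varphi(s)-(x-s)^2/4$. Also $h(s)=\bar h(s)-O(q)$. If $s>s_0$, then $e(G)>g(s-1)\ge h(s)+s^2/4-O(q)$. If $s=s_0$, then $e(G)\ge h(s)$ and $1-\lambda=O(1/q)$. In both cases,
\begin{equation}\label{eq:lagrange}
e(G)-\lambda\nu_r(G)\ge(1-\lambda)e(G)+\lambda h(s)\ge\varphi(s)-\eta q^2 .
\end{equation}

\emph{Weights.} Take $\Gamma$ and $R$ from Lemma~\ref{lem:rounding}, and discard empty classes. For an edge $e$ of $R$ or of $\Gamma$, let $d(e)$ be the density of $G$ between its two classes. Let $\Lambda$ be the maximum, over feasible $f$, of
\[
\sum_Qf(Q)\Bigl(1-\sum_{e\in E(Q)}(1-d(e))\Bigr).
\]
Round an optimal $f$, and permute each class uniformly at random. A clique of type $Q$ then lies in $G$ with probability at least the bracket above. Hence $\nu_r(G)\ge\Lambda-\eta q^2$.

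Linear programming duality gives $z:E(\Gamma)\to[0,\infty)$ of total weight $\Lambda$ such that the values $1-d(e)+z(e)$ sum to at least $1$ on every $K_r$ in $\Gamma$. This condition survives when $z$ is replaced by $\min\{z,d\}$. Put $w=d-\lambda\min\{z,d\}$ on $E(\Gamma)$, and $w=0$ on all other pairs. Then $(1-\lambda)d\le w\le d$ on $E(\Gamma)$, and
\begin{equation}\label{eq:cover}
\sum_{\{u,v\}\subseteq X}(1-w(uv))\ge\lambda\qquad\text{for every $r$-set }X\subseteq V(G).
\end{equation}
By \eqref{eq:lagrange}, the total weight satisfies
\begin{equation}\label{eq:total}
w_{\rm tot}\ge e(G)-\eta q^2-\lambda\Lambda\ge\varphi(s)-3\eta q^2 .
\end{equation}

\emph{Symmetrization.} We construct parts $V_1,V_2,\dots$ while changing the weights. At step $i$, let $v_i$ have the largest current weighted degree among the unassigned vertices. Let $V_i$ consist of the unassigned vertices not adjacent to $v_i$ in $\Gamma$, including $v_i$. Give every pair inside $V_i$ weight zero. For $u\in V_i$ and $v\notin V_i$, give $uv$ the current weight of $v_iv$. By the choice of $v_i$, the total weight increases by at least the original weight inside $V_i$.

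The vertices $v_i$ form a clique of $\Gamma$, so there are at most $r$ steps. Each part is a union of classes. At the end, every pair between $V_i$ and $V_j$ has weight $w(v_iv_j)$, where $w$ still denotes the original weights. Add empty parts to make $r$ parts, and relabel so that their sizes are $p_1\le\dots\le p_r$. Let $w_{\rm in}$ be the original weight inside the parts, and put
\[
x=p_1+p_2,\qquad P=\sum_{i<j}p_ip_j,\qquad \Sigma=\frac12\sum_{i\ge3}\Bigl(p_i-\frac{n-x}{r-2}\Bigr)^2 .
\]
Then $P=\bar h(x)+p_1p_2-\Sigma$. By \eqref{eq:cover}, or trivially if $p_1=0$,
\begin{equation}\label{eq:symmetrized}
w_{\rm tot}+w_{\rm in}\le P-\lambda p_1p_2=\varphi(x)-\frac{1-\lambda}4(p_2-p_1)^2-\Sigma .
\end{equation}
Together with \eqref{eq:total}, this gives
\begin{equation}\label{eq:defects}
w_{\rm in}+\frac14(x-s)^2+\frac{1-\lambda}4(p_2-p_1)^2+\Sigma\le3\eta q^2 .
\end{equation}

\emph{Proof of (ii).} Here $1-\lambda\ge\delta$, so \eqref{eq:defects} gives the required part sizes. Since the parts are unions of classes and $w\ge\delta d$ on $E(\Gamma)$, we have $I\le\eta q^2+w_{\rm in}/\delta=O(\eta/\delta)q^2$. Moreover,
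\[
P\le\bar h(x)+x^2/4\le\bar h(s)+s^2/4+O(\sqrt\eta)q^2\le e(G)+O(\sqrt\eta)q^2 .
\]
As $M=P-e(G)+I$, it follows that $I+M\le\eps'q^2$.

\emph{Proof of (i).} Merge $V_1$ and $V_2$. The resulting partition has $D\le\frac\kappa2(x-q)^2+\Sigma=O(\delta^2)q^2$, so it remains to show that $M\le\eps q^2/2$. Let $u_{ij}$ be the sum of $1-w$ over the pairs between $V_i$ and $V_j$. At most $u_{ij}$ of these pairs are nonadjacent in $G$. By \eqref{eq:total}--\eqref{eq:defects},
\[
\sum_{i<j}u_{ij}=P-w_{\rm tot}+w_{\rm in}\le\lambda p_1p_2+6\eta q^2 .
\]
This suffices if $p_1\le\eps q/5$, because $p_2\le2q$. Otherwise, averaging \eqref{eq:cover} over the transversals of the parts gives $\sum u_{ij}/(p_ip_j)\ge\lambda$. Hence
\[
\sum_{i<j}u_{ij}\Bigl(1-\frac{p_1p_2}{p_ip_j}\Bigr)\le6\eta q^2 .
\]
Now $p_2\le(1+2\delta-\eps/5)q$ and $p_3\ge(1-2\delta)q$. So every bracket with $(i,j)\ne(1,2)$ is at least $1-p_2/p_3\ge\eps/10$, and $M\le60\eta q^2/\eps\le\eps q^2/2$.
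\end{proof}

We turn to exact packings. Call a graph $F$ \emph{$m$-extendable} if its edges can be assigned vectors in $\{1,\dots,m\}^{r-2}$ so that distinct edges agree in at most one coordinate, and edges with a common vertex agree in none. Equivalently, in the join of $F$ with $r-2$ independent sets of size $m$, the edges of $F$ extend to edge-disjoint copies of $K_r$ that meet every set. By using disjoint symbols, we see that the union of an $m$-extendable graph and an $m'$-extendable graph is $(m+m')$-extendable.

\begin{lem}\label{lem:labels}
Let $p\ge r$ be prime. Each of the following conditions implies that $F$ is $p$-extendable.
\begin{itemize}
\item[(a)] The vertices can be given at most $p-r$ labels so that distinct edges receive distinct multisets of two labels.
\item[(b)] $F$ is bipartite, and each side can be given at most $p$ labels so that distinct edges receive distinct ordered pairs of labels.
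\item[(c)] $e(F)+2rp\Delta(F)<p^2$.
\end{itemize}
\end{lem}

\begin{proof}
We use vectors over $\FF_p$, with coordinates $j=1,\dots,r-2$.

For (a), take the labels in $\FF_p\setminus\{1,\dots,r-2\}$. Give an edge with labels $x,y$ the vector $((j-x)(j-y))_j$. Two values determine a monic quadratic, and hence the multiset $\{x,y\}$. If $x$ is known, one value determines $y$.

For (b), use the vector $(x+jy)_j$. Any two of $x$, $y$ and its coordinates determine $(x,y)$.

For (c), choose vectors of the form $(x+jy)_j$ greedily. Each earlier edge excludes one pair $(x,y)\in\FF_p^2$, and each earlier edge with a common vertex excludes at most $rp$ pairs.
\end{proof}

Condition (a) allows slightly too few labels for our purposes. We gain the missing room by giving the two ends of an edge the same label: in a triangle-free graph, they have no common neighbour.

\begin{lem}\label{lem:extension}
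Let $1/C\ll\eps\ll\sigma\le1$, and let $m\ge Cr^3$ and $0\le d\le\eps m$ be integers. Let $F$ be a triangle-free graph with at most $m+d$ vertices and a matching of size at least $\sigma m$. Then either $F$ is $m$-extendable, or $e(F)\le m^2/10$ and $F$ becomes $m$-extendable after fewer than $\lfloor d^2/4\rfloor$ edges are deleted.
\end{lem}

\begin{proof}
Let $t$ be the least multiple of $4$ with $t\ge\max\{20d,\sigma m/(100r)\}$. Then $m^{2/3}\le t\le\sigma m/50$. By Theorem~\ref{thm:numbers}, there are primes $p,p'\ge r$ with
\[
m+d-t+r\le p\le m-0.9t,\qquad 0.75t\le p'\le0.9t .
\]

Suppose that $t$ disjoint edges $x_ix_i'$ have been chosen. Give $x_i$ and $x_i'$ the label $i$, and give every other vertex its own label. This uses at most $p-r$ labels. Since $F$ is triangle-free, two edges receive the same labels only if they form a $4$-cycle with two chosen edges $x_ix_i'$ and $x_jx_j'$. No third edge then receives these labels. Call two such edges a \emph{clash}. If a subgraph $F'$ contains an edge of every clash, then $F-E(F')$ is $p$-extendable by Lemma~\ref{lem:labels}(a). If also $F'$ is $p'$-extendable, then $F$ is $m$-extendable.

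Let $\cM$ be a maximum matching of $F$. We consider two cases.

\emph{Case 1: some vertex has $t$ neighbours in $V(\cM)$.} These neighbours are independent and lie in distinct edges of $\cM$. Take them as the vertices $x_i$, and their partners as the $x_i'$. Every clash now has the form $\{x_ix_j',x_jx_i'\}$.

Index the chosen edges by two disjoint copies $A$ and $B$ of $\mathbb Z_{t/2}$. Let $H$ be the bipartite graph with the edges $x_ix_j'$ for which either $i\in A$ and $j\in B$, or $i,j$ lie in the same copy and $j-i\in\{1,\dots,t/4\}$. Then $H$ contains an edge of every clash. Identify $x_j'$ with $x_{j+t/4}'$ for $j\in A$, and $x_i$ with $x_{i+t/4}$ for $i\in B$. This leaves $3t/4$ vertices on each side. It identifies no two edges of $H$, because the differences $1,\dots,t/4$ are distinct modulo $t/4$. So $F'=F\cap H$ is $p'$-extendable by Lemma~\ref{lem:labels}(b).

\emph{Case 2: every vertex has fewer than $t$ neighbours in $V(\cM)$.} Every edge meets $V(\cM)$, so $e(F)\le2mt\le m^2/10$. Join two members of $\cM$ if they lie on a common $4$-cycle. This auxiliary graph has maximum degree less than $t$. Take an optimal partition of it into $\lfloor|\cM|/t\rfloor\ge\sigma m/(2t)$ parts. By \eqref{eq:optimal}, each part induces maximum degree at most $2t^2/(\sigma m)$.

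Choose the $t$ edges from a largest part, and let $F'$ consist of one edge from each clash. Then
\[
\Delta(F')\le\frac{2t^2}{\sigma m},\qquad e(F')\le\frac{t^3}{\sigma m}.
\]
If $t\le\sigma m/(50r)$, then $e(F')+2rp'\Delta(F')\le t^2/50+2p't/25<(p')^2$, and Lemma~\ref{lem:labels}(c) applies. Otherwise the definition of $t$ forces $t\le21d$, so $d$ is large and $e(F')\le21^3\eps d^2/\sigma<\lfloor d^2/4\rfloor$. In this case we delete $E(F')$.
\end{proof}

\section{The three packing estimates}

The first two lemmas treat graphs close to $T_{r-1}(n)$ with edges added, according to whether the internal edges contain a large matching. The third treats graphs close to complete $r$-partite. We fix $\sigma=1/100$.

\begin{lem}\label{lem:large}
Let $1/C\ll\eps\ll1$ and $n\ge Cr^4$. Let $(G,s)$ be critical, and suppose that an optimal $(r-1)$-partition has $M+D\le\eps q^2$. If the internal edges contain a matching of size at least $\sigma q$, then $(G,s)$ is standard.
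\end{lem}

\begin{proof}
By \eqref{eq:partition}, the parts satisfy $\bigl||V_i|-q\bigr|\le2\sqrt\eps q$. Let $\eps\ll\gamma\ll\sigma$, and put
\[
B=\{v:\mu(v)\ge\sigma q/10\},\qquad B'=\{v:\mu(v)\ge\gamma q/4\}.
\]
Then $B\subseteq B'$ and $|B'|\le8\eps q/\gamma$. By Lemma~\ref{lem:transversal}, a clique with at least $\gamma q/2$ common neighbours in each of $j$ parts extends by $j$ vertices. Consequently, no set $V_i\setminus B$ contains a triangle, and no $K_4$ is formed by edges inside two different sets $V_i\setminus B$.

At least $0.9\sigma q$ edges of the given matching avoid $B'$. If $V_i\setminus B$ contains an edge $uv$, then each of these matching edges outside $V_i$ contains a nonneighbour of $u$ or $v$. So at most $0.2\sigma q$ of them lie outside $V_i$. Hence exactly one set $V_i\setminus B$ contains an edge, say $V_1\setminus B$. Moreover, $V_1\setminus B'$ contains a matching $\cM$ of size at least $0.7\sigma q$.

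Let $B_1$ consist of the vertices of $B$ with at most $\gamma q$ neighbours in their own part, and put $B_2=B\setminus B_1$. By \eqref{eq:optimal}, each $v\in B_2$ has more than $\gamma q$ neighbours in every part. Its neighbourhood in $V_1\setminus B'$ is therefore independent, since an edge there would extend with $v$ to a $K_{r+1}$. In particular,
\begin{equation}\label{eq:B2}
d(v,V_1)\le|V_1|-0.7\sigma q\qquad(v\in B_2).
\end{equation}

Form a new partition with $W_1=V_1\cup B_2$ and $W_i=V_i\setminus B_2$ for $i\ge2$. Let $M'$ be its number of missing pairs, and put $P=\sum_{i<j}|W_i||W_j|$. Every vertex of $B$ lies in at least $\sigma q/20$ of these missing pairs. For a vertex that has not moved, this follows from the definition of $B$. A vertex moved out of $V_i$ has at least $\sigma q/2$ nonneighbours in $W_i$, by \eqref{eq:optimal} and \eqref{eq:B2}. Thus $|B|q\le40M'/\sigma$.

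Obtain $F$ from $G[W_1]$ by deleting the edges that meet $B_1$ and the edges from $B_2$ to $B'$. Then $F$ is triangle-free and contains $\cM$. Let $I_0$ count the internal edges of the new partition that are not in $F$. Each of them meets $B$, and
\[
I_0\le(\gamma q+|B'|)|B|\le80\gamma M'/\sigma\le\sigma M'/4 .
\]
By Mantel's theorem,
\begin{equation}\label{eq:large-edges}
e(G)=P+e(F)+I_0-M'\le P+e(F)\le g(|W_1|).
\end{equation}

Put $m=\min_{i\ge2}|W_i|$ and $d=\max\{0,|W_1|-m\}\le5\sqrt\eps m$. Every vertex has at most one $F$-neighbour in each edge of $\cM$, so $\Delta(F)\le(1-\sigma/2)m$. Also $e(F)\le m^2/2$. Apply Lemma~\ref{lem:extension} with $\sigma/2$ and $5\sqrt\eps$, and let $L$ be the number of deleted edges. If the missing pairs are added to $G$, the other edges of $F$ extend to edge-disjoint copies of $K_r$.

Permute each of $W_2,\dots,W_{r-1}$ uniformly at random. A missing pair meeting $W_1$ is used with probability at most $\Delta(F)/m$. Any other missing pair is used with probability at most $e(F)/m^2$. Each pair is used at most once, so $\nu_r(G)\ge e(F)-L-(1-\sigma/2)M'$. Therefore
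\begin{equation}\label{eq:large-final}
h(s)\le e(G)-\nu_r(G)\le P+L-\sigma M'/4 .
\end{equation}

Suppose that $F$ is not $m$-extendable. Then $e(F)\le m^2/10$, so $s=s_0$ by \eqref{eq:large-edges} and (P1). Balancing $W_1$ with a part of size $m$ shows that $P+\lfloor d^2/4\rfloor\le t_{r-1}(n)=h(s)$. Since $L<\lfloor d^2/4\rfloor$, this contradicts \eqref{eq:large-final}.

So we may take $L=0$. We have $P\le h(|W_1|)\le h(s)$. The second inequality is Tur\'an's theorem if $s=s_0$, and follows from \eqref{eq:large-edges} and (P2) otherwise. Hence \eqref{eq:large-final} gives $e(G)-\nu_r(G)=h(s)=h(|W_1|)=P$ and $M'=I_0=0$. Thus $G=F\vee T_{r-2}(n-|W_1|)$. If $s>s_0$, then $|W_1|=s$, because $h$ is strictly decreasing. If $s=s_0$, then (P3) applies.
\end{proof}

When the internal edges have no large matching, we pass to a smaller graph. A reduction to a smaller graph is also used, for an asymptotic problem, in~\cite{BHMY}. Let $\rho(G)$ be the largest number of vertex-disjoint copies of $K_r$ in $G$.

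\begin{lem}\label{lem:small}
Let $1/C\ll\eps\ll1$ and $n\ge Cr^4$. Let $(G,s)$ be critical, and suppose that an optimal $(r-1)$-partition has $M+D\le\eps q^2$. Suppose that every matching of internal edges has size less than $\sigma q$. Then $s=s_0$, and $G$ has an induced subgraph $G'$ on $n'<n$ vertices with the following properties, where $s'=\lceil n'/(r-1)\rceil$.
\begin{itemize}
\item[(i)] The pair $(G',s')$ is critical, and $\rho(G')=\rho(G)$.
\item[(ii)] If $(G',s')$ is standard, then so is $(G,s)$.
\end{itemize}
\end{lem}

\begin{proof}
Again $\bigl||V_i|-q\bigr|\le2\sqrt\eps q$. Let $X$ be the vertex set of a maximal matching of internal edges. Then $|X|\le q/50$, and each $V_i'=V_i\setminus X$ is independent. Since $I\le2q|X|$, (P1) gives $s=s_0$.

Mark the following vertices.
\begin{itemize}
\item The vertices of $\rho(G)$ disjoint copies of $K_r$. Each copy meets $X$ and has at most one vertex in each $V_i'$.
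\item The ends of one missing pair of $G-X$, if there is one.
\item For each $v\in X$, two nonneighbours in different sets $V_i'$ if possible, and otherwise one nonneighbour outside $X$ if there is one.
\end{itemize}
Each $V_i'$ has at most $3|X|+2$ marked vertices. Choose a prime $m\in[q/4,q/2]$ and sets $N_i\subseteq V_i'$ of $m$ unmarked vertices. Put $N=\bigcup_iN_i$ and $G'=G-N$. Then $\rho(G')=\rho(G)$.

Let $M_0$ count the nonadjacent pairs between different sets among $X,N_1,\dots,N_{r-1}$. Pad $X$ to size $m$ with dummy vertices, and place a $\mathrm{TD}(r,m)$ on these $r$ sets. At least $|X|m-M_0$ of its blocks are cliques of $G$, and they use no edge of $G'$. On the other hand, the number of edges meeting $N$ is at most
\[
\binom{r-1}2m^2+(r-2)mn'+|X|m-M_0=t_{r-1}(n)-t_{r-1}(n')+|X|m-M_0 .
\]
Consequently,
\begin{equation}\label{eq:peel}
0\le e(G)-\nu_r(G)-t_{r-1}(n)\le e(G')-\nu_r(G')-t_{r-1}(n'),
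\end{equation}
which proves (i).

Suppose that $(G',s')$ is standard. Then equality holds throughout \eqref{eq:peel}, and $G'$ has a balanced partition $(U_1,\dots,U_{r-1})$ with no missing pair. Each independent set $V_i'\setminus N_i$ lies in a single $U_j$. It has at least $q-m-q/40$ vertices, while $|U_j|\le q-m+1$. So no two of these sets lie in the same $U_j$, and we may assume that $V_i'\setminus N_i\subseteq U_i$ for all $i$.

The marked vertices lie in $G'$. Hence $G-X$ has no missing pair. Likewise, the nonneighbours marked for a vertex $v\in X\cap U_j$ all lie in $V_j'$, so $v$ is adjacent to all of $V_i'$ for $i\ne j$. Thus the balanced partition $(U_i\cup N_i)_i$ of $G$ has no missing pair, and (ii) follows from (P3).
\end{proof}

\begin{lem}\label{lem:partite}
Let $\eps'\ll\delta\ll1$, and suppose that a $\mathrm{TD}(r,m)$ exists for all $m\ge q/2$. Let $(G,s)$ be critical with $s>(1+\delta)q$, and suppose that $G$ has an $r$-partition as in Lemma~\ref{lem:stability}(ii). Then $(G,s)$ is standard.
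\end{lem}

\begin{proof}
Let $\eps'\ll\gamma\ll\delta$. By Lemma~\ref{lem:transversal}, every vertex has fewer than $\gamma q$ neighbours in some part. At most $2\eps'q/\gamma$ vertices do not already lie in such a part; move each of them to one. A move creates at most $2q$ missing pairs. The new partition therefore has $M\le\gamma q^2$ and part sizes $q/2\le p_1\le\dots\le p_r$, and each vertex has at most $2\gamma q$ neighbours in its own part.

Every internal edge has an end with $\mu(v)\ge q/8$. Otherwise its ends would have $q/4$ common neighbours in each other part, and Lemma~\ref{lem:transversal} would give a $K_{r+1}$. Hence
\begin{equation}\label{eq:IM}
I\le2\gamma q\cdot16M/q=32\gamma M\le M/2 .
\end{equation}

A $\mathrm{TD}(r,p_2)$ gives $p_1p_2$ edge-disjoint copies of $K_r$ in the complete $r$-partite graph with these parts. Let $M_{ij}$ count the missing pairs between $V_i$ and $V_j$. Permuting each part at random, we get
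\begin{equation}\label{eq:partite-nu}
\nu_r(G)\ge p_1p_2-\sum_{i<j}\frac{p_1p_2}{p_ip_j}M_{ij}\ge p_1p_2-M .
\end{equation}
With $x=p_1+p_2$, we also have
\begin{equation}\label{eq:partite-e}
g(s-1)<e(G)\le h(x)+p_1p_2-(M-I)\le g(x)-(M-I).
\end{equation}
So $x\ge s$ by (P2), and $h(s)\le e(G)-\nu_r(G)\le h(x)+I$.

Suppose that $x>s$. By \eqref{eq:differences}, $I\ge h(s)-h(x)\ge(x-s)\delta q$. By \eqref{eq:differences} and \eqref{eq:partite-e}, $M/2\le g(x)-g(s-1)\le2(x-s)q$. These bounds contradict \eqref{eq:IM}.

Hence $x=s$, and \eqref{eq:differences} and \eqref{eq:partite-e} give
\begin{equation}\label{eq:few-missing}
M-I\le b(s)-\lceil s/2\rceil-\bigl(\lfloor s^2/4\rfloor-p_1p_2\bigr)\le(1-\delta)q/2 .
\end{equation}
By \eqref{eq:IM}, it follows that $M<q/2\le p_1$. If there were an internal edge, add to it a random vertex from each other part. The expected number of missing pairs in this $(r+1)$-set would be at most $M/p_1<1$, giving a $K_{r+1}$. So $I=0$.

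Now $e(G)-\nu_r(G)=h(s)$, and equality holds in \eqref{eq:partite-nu} and in the middle inequality of \eqref{eq:partite-e}. Thus $p_3,\dots,p_r$ are balanced, $p_3=b(s)$, and $M_{ij}=0$ unless $p_ip_j=p_1p_2$. If $p_3>p_2$, then all missing pairs lie between $V_1$ and $V_2$. If $p_3=p_2$, put $a=p_2-\lceil s/2\rceil\ge0$. Then $\lfloor s^2/4\rfloor-p_1p_2\ge a^2$, so \eqref{eq:few-missing} gives $M\le a-a^2\le0$. In both cases $G$ is the join of a bipartite graph on $s$ vertices with $T_{r-2}(n-s)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:threshold}]
Choose absolute constants
\[
1/C\ll1/C_1\ll\eps'\ll\delta\ll\eps\ll1,
\]
so that Lemmas~\ref{lem:stability}, \ref{lem:large} and~\ref{lem:small} hold with $C_1$, and Lemma~\ref{lem:partite} applies. Put $n_1=C_1r^4$.

\begin{claim}\label{clm:many}
Every critical pair with $s\le(1+\delta)q$ and $r\rho(G)\ge n_1$ is standard.
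\end{claim}

\begin{proof}
We use induction on $n$, noting that the hypothesis forces $n\ge n_1$. By Lemma~\ref{lem:stability}(i), an optimal $(r-1)$-partition has $M+D\le\eps q^2$. If Lemma~\ref{lem:large} applies, we are done. Otherwise take $(G',s')$ from Lemma~\ref{lem:small}. We have $n'\ge r\rho(G')\ge n_1$, and so $s'\le(1+\delta)n'/(r-1)$. By induction $(G',s')$ is standard, and hence so is $(G,s)$.
\end{proof}

\begin{claim}\label{clm:few}
If $n\ge Cr^{10}$, then every critical pair with $r\rho(G)<n_1$ is standard.
\end{claim}

\begin{proof}
Delete the at most $n_1n$ edges that meet a largest family of vertex-disjoint copies of $K_r$. What remains is $K_r$-free and has at least $t_{r-1}(n)-n_1n$ edges. By Theorem~\ref{thm:furedi} and \eqref{eq:partition}, an optimal $(r-1)$-partition of $G$ satisfies
\[
M+D\le I\le2n_1n\le\frac{n^2}{10^6r^6}.
\]
Its parts thus have size at least $q/2$, and $s=s_0$ by (P1). Lemma~\ref{lem:LZ} gives
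\[
t_{r-1}(n)\le e(G)-\nu_r(G)\le t_{r-1}(n)-M/2-D .
\]
So equality holds, $M=D=0$, and (P3) applies.
\end{proof}

By the two claims, every critical pair with $s\le(1+\delta)q$ is standard once $n\ge Cr^{10}$. If $n\ge Cr^{16}$, then Theorem~\ref{thm:numbers} provides a $\mathrm{TD}(r,m)$ for all $m\ge q/2$. Lemmas~\ref{lem:stability}(ii) and~\ref{lem:partite} then show that all other critical pairs are standard too.

Let $G$ and $s$ be as in Theorem~\ref{thm:main}. Its bound is $e(G)-h(s)$. If $\nu_r(G)\le e(G)-h(s)$, then $(G,s)$ is critical, and hence standard. This proves the bound, and shows that equality implies $G\in\cE_r(n,s)$. Conversely, in a member of $\cE_r(n,s)$, every $K_r$ uses one of the $e(G)-h(s)$ edges of the triangle-free graph, so equality holds. The same argument with $s=s_0$ proves Theorem~\ref{thm:threshold}.
\end{proof}

The threshold in Theorem~\ref{thm:main} is tied to a classical problem on Latin squares. Let $m(r)$ be the least positive integer such that a $\mathrm{TD}(r,m)$ exists for all $m\ge m(r)$. Let $n_0(r)$ be the least integer $n_0\ge r$ such that the conclusion of Theorem~\ref{thm:main} holds for all $n\ge n_0$.

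\begin{pro}\label{pro:mols}
There is an absolute constant $C$ such that, for all $r\ge3$,
\[
r\,(m(r)-1)<n_0(r)\le\max\{Cr^{10},\,2r\,m(r)\}.
\]
\end{pro}

\begin{proof}
The proof above needs only $n\ge Cr^{10}$ and $q/2\ge m(r)$, which gives the upper bound. For the lower bound, take $n=rm$ and $G=T_r(n)$. By \eqref{eq:differences}, $g(2m-1)<g(2m)=t_r(n)$, so $s=2m$. The asserted bound is then $\nu_r(G)\ge m^2$, which says that a $\mathrm{TD}(r,m)$ exists. This fails for $m=m(r)-1$ if $m(r)>1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the minimum of $\nu_r$ over $K_{r+1}$-free graphs for every number of edges, with all extremal graphs, once $n$ is polynomially large in $r$. By Proposition~\ref{pro:mols}, lowering its exponent from $16$ to some $a\ge10$ is equivalent to proving that $m(r)=O(r^{a-1})$.

We have not determined the order of the least threshold in Theorem~\ref{thm:LZ}. For $r\ge5$, it lies between the bound $(r-1)(r-2)+2$ of Liu and Zeng and our bound $Cr^{10}$. The constant $C$ comes from the regularity lemma and is very large. Whether $n\ge Cr^2$ suffices remains open. Our method does not reach this, since Lemma~\ref{lem:rounding} already needs $n$ of order $r^3$.

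\begin{thebibliography}{99}

\bibitem{BHMY} H.~Bai, J.~He, F.~Ma and J.~Yan, Edge-disjoint cliques above the Tur\'an number, arXiv:2610.41371 (2026).

\bibitem{BHP} R.~C.~Baker, G.~Harman and J.~Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} \textbf{83} (2001), 532--562.

\bibitem{BW} J.~Balogh and M.~C.~Wigal, Packing edge disjoint cliques in graphs, \emph{Combinatorica} \textbf{45} (2025), Article 56.

\bibitem{Beth} T.~Beth, Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{53} (1983), 284--288.

\bibitem{Erdos} P.~Erd\H os, Some unsolved problems in graph theory and combinatorial analysis, in \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971, 97--109.

\bibitem{Furedi} Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} \textbf{115} (2015), 66--71.

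\bibitem{Gyori} E.~Gy\H ori, Edge disjoint cliques in graphs, in \emph{Sets, Graphs and Numbers}, Colloq. Math. Soc. J\'anos Bolyai 60, North-Holland, 1992, 357--363.

\bibitem{GK} E.~Gy\H ori and B.~Keszegh, On the number of edge-disjoint triangles in $K_4$-free graphs, \emph{Combinatorica} \textbf{37} (2017), 1113--1124.

\bibitem{Haxell} P.~E.~Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} \textbf{10} (2001), 345--347.

\bibitem{He} J.~He, Clique packing densities in graphs with forbidden cliques, unpublished manuscript (2026), as cited in~\cite{HM}.

\bibitem{HM} J.~He and F.~Ma, Sharp fractional clique packings in clique-free graphs, arXiv:2611.41062 (2026).

\bibitem{Kahn} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} \textbf{8} (1996), 149--157.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

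\bibitem{LZ} Z.~Liu and Q.~Zeng, On the number of edge-disjoint $K_r$ in $K_{r+1}$-free graphs, arXiv:2611.26669 (2026).

\bibitem{Wilson} R.~M.~Wilson, Constructions and uses of pairwise balanced designs, \emph{Math. Centre Tracts} \textbf{55} (1974), 18--41.

\end{thebibliography}

\end{document}
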